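\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of modified scattering on $\R\times\T^d$]{A short proof of modified scattering for the cubic Schr\"odinger equation on $\R\times\T^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hani, Pausader, Tzvetkov and Visciglia that small solutions of the cubic Schr\"odinger equation on $\R\times\T^d$, $1\le d\le4$, converge to solutions of the resonant system. One normal form, bounded by van der Corput's lemma, removes all nonresonant interactions. The resonant ones are estimated by an elementary count of rectangles in $\Z^4$. The same estimates give the modified wave operators.
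\end{abstract}

\maketitle

\section{Introduction}

This paper is about the large time behavior of small solutions of
\begin{equation}\label{NLS}
(i\partial_t+\Delta)U=|U|^2U,\qquad (x,y)\in\R\times\T^d,\quad 1\le d\le4.
\end{equation}
Hani, Pausader, Tzvetkov and Visciglia \cite{HPTV} showed that it is described by a resonant system evolving in the slow time $\pi\ln t$. Our aim is a simpler proof of their theorem. The sign of the nonlinearity will play no role.

\subsection{Motivation and background}

On the line, small solutions of the cubic equation scatter up to a logarithmic phase \cite{Oz,HN,KP,IT}. There the energy estimates close because $\|U\|_{L^\infty}$ decays like $t^{-1/2}$. On $\R\times\T^d$ the resonant system conserves the $H^1_y$ norm, which does not control $L^\infty_y$ when $d\ge2$, and higher norms can grow without bound. Resonant and nonresonant interactions therefore have to be separated already in the energy estimates.

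In \cite{HPTV} this takes three arguments. High frequencies in $x$ are treated by bilinear Strichartz estimates on a subdivision of the time interval. Space nonresonant terms are integrated by parts in frequency. The other nonresonant terms are removed by a normal form, with the help of a multiplier estimate. The resonant terms then require a trilinear inequality on $\Z^d$. For $d=4$ it is deduced from the Strichartz estimates of Bourgain \cite{Bo93,Bo13} and their bilinear refinement by Herr, Tataru and Tzvetkov \cite{HTT}.

The closest later work is by Liu \cite{Liu}, who combines the wave packets of \cite{IT} with a normal form correction of the energy and the same resonant inequality. That proof asks less of the data than ours, and its main theorem gives asymptotics in weaker norms, namely $L^2$ and $L^\infty_xH^\alpha_y$ for data in $L^2_xH^{3\alpha}_y$. Camps and Staffilani \cite{CS} give a concise proof for Diophantine tori; see also \cite{GPT} for convolution potentials. In those problems the effective system conserves an $H^s_y$ norm with $s>d/2$, so the difficulty above is absent.

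\subsection{Statement of the results}

Write $F=\sum_pF_p(x)e^{ip\cdot y}$ and $\widehat f(\xi)=\frac1{2\pi}\int e^{-ix\xi}f\,dx$. The resonant system is
\begin{equation}\label{RS}
i\partial_\tau G=\cR[G,G,G],\qquad
\widehat{\cR[F,G,H]}(\xi)=R[\widehat F(\xi),\widehat G(\xi),\widehat H(\xi)],
\end{equation}
where, for sequences on $\Z^d$,
\[
R[a,b,c]_p=\sum_{k,l\in\Z^d:\ k\cdot l=0}a_{p+k}\,\overline{b_{p+k+l}}\,c_{p+l}.
\]
This is the system of \cite{HPTV}, because
\begin{equation}\label{rect}
|p|^2-|p+k|^2+|p+k+l|^2-|p+l|^2=2k\cdot l.
\end{equation}
Fix an integer $N\ge8$. We keep the norms of that paper:
\[
\|F\|_S=\|F\|_{H^N}+\|xF\|_{L^2},\qquad
\|F\|_{S^+}=\|F\|_S+\|(1-\partial_x^2)^4F\|_S+\|xF\|_S.
\]

\begin{theorem}\label{main}
Let $1\le d\le4$ and $\|U_0\|_{S^+}\le\ep$, where $\ep$ is small enough in terms of $N$ and $d$. Then \eqref{NLS} has a unique solution $U\in C([0,\infty);H^N)$ with $U(0)=U_0$, and
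\[
\|U(t)\|_{L^\infty_xH^1_y}\lesssim\ep(1+t)^{-1/2}.
\]
Moreover, there is $G_0\in S$ such that the solution of \eqref{RS} with $G(0)=G_0$ satisfies
\begin{equation}\label{conv}
\|e^{-it\Delta}U(t)-G(\pi\ln t)\|_S\lesssim\ep\,t^{-1/(8N+8)},\qquad t\ge1.
\end{equation}
In particular, $\|U(t)-e^{it\Delta}G(\pi\ln t)\|_{H^N}\to0$ as $t\to\infty$.
\end{theorem}

This contains the main theorem of \cite{HPTV}, stated there for $N\ge30$, together with its stronger form in the $S$ norm. Negative times follow by time reversal. With no further estimates we also recover the wave operators of \cite{HPTV}.

\begin{theorem}\label{wave}
Let $1\le d\le4$ and $\|G_0\|_{S^+}\le\ep$, with $\ep$ small enough. Let $G$ solve \eqref{RS} with $G(0)=G_0$. Then \eqref{conv} holds for some solution $U\in C([0,\infty);H^N)$ of \eqref{NLS}.
\end{theorem}

\subsection{Overview of proof}

We write the equation for the profile $e^{-it\Delta}U$ in the variables $(x,p)$, physical along $\R$ and Fourier along $\T^d$. The nonlinearity is then a convolution, twisted by the factor $t^{-1}e^{i(2\omega t-\lambda/2t)}$ with $\omega\in\Z$ and $\lambda\in\R$. For $\omega\ne0$, van der Corput's lemma bounds the integral of this factor over $[t,\infty)$ by $Ct^{-1/2}$, \emph{uniformly in $\lambda$}. This gives a normal form which removes every term with $\omega\neq0$, loses neither derivatives nor weights, and is estimated by Young's inequality. It replaces all three arguments recalled above.

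The terms with $\omega=0$ are exactly conjugate to $\frac\pi t\cR$. To bound them we need the trilinear inequality on $\Z^d$, which we prove by counting lattice points. Gronwall's lemma then gives global bounds, and a contraction at $t=\infty$ gives $G$.

Several ideas are borrowed. The scheme of a conserved weak norm and slowly growing strong norms comes from \cite{HPTV}. So do the trilinear inequality, the principle of transferring $L^2$ bounds to strong norms, and the use of two decay rates in the contraction. The physical space formula for the nonlinearity is from \cite{HN,KP}; in \cite{HPTV} it is applied only to the resonant terms. Normal forms in this setting go back to Shatah \cite{Sh}. In the counting argument, the reduction to slabs is that of \cite{HTT}. Herr and Kwak \cite{HK} use greatest common divisors of sides, and the pairing of opposite vertices, to count rectangles in $\Z^2$. What is new, to our knowledge, is the uniform normal form of Lemma~\ref{vdc} and the proof of Lemma~\ref{slab}.

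\subsection*{Organization of the paper}
After the notation of Section~\ref{SN}, we perform the normal form in Section~\ref{SS} and study approximate solutions of \eqref{RS} in Section~\ref{SR}. Theorems~\ref{main} and~\ref{wave} are proved in Sections~\ref{SM} and~\ref{SW}. Section~\ref{SA} contains the count of rectangles and is independent of the rest.

\section{Notations}\label{SN}

\subsection{Standard notations}
We take $\T=\R/2\pi\Z$ and regard $F$ as the function $(x,p)\mapsto F_p(x)$. Its norm in $L^2(\R\times\Z^d)$ is written $\|F\|$. For sequences, $\|a\|_{h^s}=\|\jb p^sa\|_{\ell^2}$. Trilinear maps are conjugate linear in the middle entry, and $T[F]$ means $T[F,F,F]$. Multilinear estimates are proved for Schwartz functions and extended by density. Implicit constants depend only on $N$ and $d$. We fix
\[
\gamma=\frac1{4N+4},\qquad\delta=\frac\gamma8.
\]

\subsection{Duhamel formula}
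The profile $F=e^{-it\Delta}U$ solves
\begin{equation}\label{prof}
i\partial_tF=\cN^t[F],\qquad
\cN^t[F,G,H]=e^{-it\Delta}\big(e^{it\Delta}F\,\overline{e^{it\Delta}G}\,e^{it\Delta}H\big).
\end{equation}
For a bounded measurable symbol $m(\omega,\lambda)$ on $\Z\times\R$, define
\[
T_m[F,G,H]_p(x)=\frac1{4\pi^2}\sum_{k,l\in\Z^d}\iint m(k\cdot l,\alpha\beta)\,
F_{p+k}(x_1)\overline{G_{p+k+l}(x_2)}H_{p+l}(x_3)\,d\alpha\,d\beta,
\]
where $x_1=x+\alpha$, $x_2=x+\alpha+\beta$ and $x_3=x+\beta$. Note that
\begin{equation}\label{xs}
x_1-x_2+x_3=x,\qquad x_1^2-x_2^2+x_3^2-x^2=-2\alpha\beta.
\end{equation}
Taking the Fourier transform in $x$ shows that $\cR=T_m$ with $m=\mathbf 1_{\omega=0}$.

Let $M_t$ be multiplication by $e^{ix^2/4t}$. The formula for the Schr\"odinger kernel reads
\begin{equation}\label{MDFM}
e^{it\partial_x^2}f(x)=\sqrt{\pi/(it)}\;e^{ix^2/4t}\,\widehat{M_tf}(x/2t).
\end{equation}
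Hence $I=e^{-it\partial_x^2}(e^{it\partial_x^2}f\,\overline{e^{it\partial_x^2}g}\,e^{it\partial_x^2}h)$ satisfies $\widehat{M_tI}=\frac\pi t\,\widehat{M_tf}\,\overline{\widehat{M_tg}}\,\widehat{M_th}$. Inverting the Fourier transform and using \eqref{rect} and \eqref{xs}, we obtain
\begin{equation}\label{symb}
\cN^t=\frac\pi t\,T_m\quad\text{with}\quad m=e^{i(2\omega t-\lambda/2t)}.
\end{equation}
The terms with $\omega=0$ add up to $\frac\pi t\cR^t$, where
\begin{equation}\label{conj}
\cR^t[F,G,H]=M_t^{-1}\cR[M_tF,M_tG,M_tH]
\end{equation}
has symbol $\mathbf 1_{\omega=0}\,e^{-i\lambda/2t}$. We allow $t=\infty$ here, with $M_\infty=1$ and $\cR^\infty=\cR$.

\subsection{Norms}
We have $\|F\|_S\sim\|\jb xF\|+\|\jb p^NF\|+\|\jb{\partial_x}^NF\|$. Set
\[
\|F\|_Y=\|\jb x^2F\|+\|\jb p^NF\|+\|\jb{\partial_x}^{N+1}F\|,\qquad
\|F\|_X=\|F\|_Y+\|\jb x\jb p^NF\|,
\]
so that $S^+\subset X\subset Y\subset S$. The weak norms are
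\[
\|F\|_Z=\sup_\xi\|\widehat F(\xi)\|_{h^1},\qquad
\|F\|_{Z_t}=\|M_tF\|_Z\quad(1\le t\le\infty).
\]
By \eqref{MDFM}, for finite $t$,
\begin{equation}\label{decay}
\|e^{it\Delta}F\|_{L^\infty_xH^1_y}\sim t^{-1/2}\|F\|_{Z_t}.
\end{equation}
Clearly $\|F\|_{Z_t}\le\|F\|_{L^1_xh^1}$. Since $d\le4$ and $N\ge8$, the Cauchy--Schwarz and H\"older inequalities give
\begin{align}
\|F\|_{L^1_x\ell^1}&\lesssim\|\jb x^{5/8}\jb p^3F\|\lesssim\|F\|_S,\label{E1}\\
\|F\|_{Z_t}&\lesssim\|\jb x^{5/8}\jb pF\|\lesssim\|F\|^{1/4}\|F\|_S^{3/4},\label{E2}\\
\|xF\|_{Z_t}\le\|xF\|_{L^1_xh^1}&\lesssim\|\jb x^{7/4}\jb pF\|\lesssim\|F\|_Y.\label{E3}
\end{align}
The last bound and $|e^{ix^2/4t}-1|\le t^{-1/2}|x|$ imply
\begin{equation}\label{ZZ}
\|F\|_{Z_t}\lesssim\|F\|_Z+t^{-1/2}\|F\|_Y.
\end{equation}

\section{Structure of the nonlinearity}\label{SS}

In this section we reduce \eqref{prof} to its resonant part.

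\begin{proposition}\label{struct}
Let $F\in C^1([1,T];X)$ solve \eqref{prof}, with $\|F(t)\|_X\le\rho t^\delta$ for some $\rho\le1$. There is $H\in C^1([1,T];X)$, given by a formula that does not involve $T$, such that
\begin{align}
\|H-F\|_X&\lesssim\rho^3t^{-1/4},\label{S1}\\
\|i\partial_tH-\tfrac\pi t\cR^t[H]\|_X&\lesssim\rho^5t^{-5/4},\label{S2}\\
\|i\partial_tH-\tfrac\pi t\cR[H]\|_S&\lesssim\rho^3t^{-1-\gamma}.\label{S3}
\end{align}
\end{proposition}

The proof follows the lemmas below.

\subsection{Bounded symbols}
The first lemma is a version of the transfer principle of \cite{HPTV}. We prove it by Meyer's telescoping argument \cite{Me}.

\begin{lemma}\label{transfer}
Let $W$ be $L^1_x\ell^1$ or $Z_t$. Suppose that $T=T_m$ satisfies
\begin{equation}\label{hyp}
\|T[F^1,F^2,F^3]\|\le K\|F^i\|\prod_{j\ne i}\|F^j\|_W,\qquad i=1,2,3.
\end{equation}
Then, for $D\in\{x,p,-i\partial_x\}$ and $s>0$,
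\[
\|\jb D^sT[F^1,F^2,F^3]\|\lesssim_sK\sum_i\|\jb D^sF^i\|\prod_{j\ne i}\|F^j\|_W.
\]
\end{lemma}

\begin{proof}
Let $P_{-1}=0$ and $P_n=\chi(2^{-n}D)$ for $n\ge0$, where $\chi$ is smooth, equals $1$ on the unit ball and vanishes outside the ball of radius $2$. The operators $e^{iz\cdot D}$ are isometries of $W$; for translations in $x$ and $W=Z_t$ with $t<\infty$, see \eqref{decay}. Averaging in $z$ shows that the $P_n$ are uniformly bounded on $W$.

Put $T_n=T[P_nF^1,P_nF^2,P_nF^3]$. By \eqref{hyp}, $T_n\to T[F^1,F^2,F^3]$ in $L^2$, and $g_n=T_n-T_{n-1}$ satisfies
\[
\|g_n\|\lesssim K\sum_i\|(P_n-P_{n-1})F^i\|\prod_{j\ne i}\|F^j\|_W.
\]
Also $g_n$ is spectrally supported in $|D|\le6\cdot2^n$. For $D=x$ and $D=p$ this holds because $T$ is a weighted convolution. For $D=-i\partial_x$ it holds because $T$ is a superposition of products of translates. So the part of $\sum g_n$ with $\jb D\sim2^k$ has norm at most $\sum_{n\ge k-C}\|g_n\|$. Since $s>0$, Young's inequality for series gives $\|\jb D^s\sum g_n\|^2\lesssim\sum4^{ns}\|g_n\|^2$, and the claim follows.
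\end{proof}

\begin{lemma}\label{crude}
For $E=S$ or $E=X$, and for $t\ge1$,
\begin{align}
\|T_m[F^1,F^2,F^3]\|_E&\lesssim\|m\|_\infty\|F^1\|_E\|F^2\|_E\|F^3\|_E,\label{C1}\\
\|\cR^t[F]-\cR[F]\|_S&\lesssim t^{-2\gamma}\|F\|_X^3.\label{C2}
\end{align}
\end{lemma}

\begin{proof}
Young's inequality gives \eqref{hyp} with $W=L^1_x\ell^1$ and $K=\|m\|_\infty$. Lemma~\ref{transfer} and \eqref{E1} then prove \eqref{C1} for $E=S$ and $E=Y$. For the remaining part of the $X$ norm, put $f_j(x)=\|F^j(x)\|_{h^N}$. Since $h^N$ is a convolution algebra,
\begin{equation}\label{pt}
\|T_m[F^1,F^2,F^3](x)\|_{h^N}\lesssim\iint\sup_\omega|m(\omega,\alpha\beta)|\,f_1(x_1)f_2(x_2)f_3(x_3)\,d\alpha\,d\beta.
\end{equation}
By Young's inequality and $\|f\|_{L^1}\lesssim\|\jb xf\|_{L^2}$,
\begin{equation}\label{young}
\Big\|\iint\Big(\sum_i\jb{x_i}\Big)f_1(x_1)f_2(x_2)f_3(x_3)\,d\alpha\,d\beta\Big\|_{L^2_x}\lesssim\prod_j\|\jb xf_j\|_{L^2}.
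\end{equation}
As $\jb x\le\sum\jb{x_i}$, this completes \eqref{C1}.

Let $V=\cR^t[F]-\cR[F]$. Since $\alpha=x_2-x_3$ and $\beta=x_2-x_1$, its symbol is $O(|\alpha\beta/t|^{1/2})=O(t^{-1/2}\sum\jb{x_i})$. Thus \eqref{pt} and \eqref{young} give $\|\jb p^NV\|\lesssim t^{-1/2}\|F\|_X^3$, while \eqref{C1} gives $\|V\|_Y\lesssim\|F\|_X^3$. We obtain \eqref{C2} from
\[
\|\jb xV\|\le\|V\|^{1/2}\|V\|_Y^{1/2},\qquad
\|\jb{\partial_x}^NV\|\le\|V\|^{\frac1{N+1}}\|V\|_Y^{\frac N{N+1}}.\qedhere
\]
\end{proof}

On Schwartz functions, $\cN^t$ and $\cR^t$ depend continuously on $t\in[1,\infty)$, by \eqref{prof} and \eqref{conj}. By \eqref{C1} and density, they are strongly continuous on $S$ and on $X$. So \eqref{prof} for $t\ge1$, and also \eqref{RS}, are ordinary differential equations in these spaces, with right sides that are Lipschitz on bounded sets.

\subsection{The fast oscillations}

\begin{lemma}\label{vdc}
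For $t\ge1$, $\omega\in\Z\setminus\{0\}$ and $\lambda\in\R$, the improper integral
\[
b_t(\omega,\lambda)=\int_t^\infty e^{i(2\omega s-\lambda/2s)}\,\frac{ds}s
\]
converges, and $|b_t(\omega,\lambda)|\lesssim t^{-1/2}$ uniformly in $\omega$ and $\lambda$.
\end{lemma}

\begin{proof}
Van der Corput's lemma \cite[Ch.~VIII, \S1.2]{St} states that, for a smooth real phase $\psi$ on an interval $I$, the integral $\int_Ie^{i\psi}$ is $O(\mu^{-1})$ if $\psi'$ is monotone and $|\psi'|\ge\mu$, and is $O(\mu^{-1/2})$ if $|\psi''|\ge\mu$. Take $\psi=2\omega s-\lambda/2s$ and $I\subset[L,2L]$ with $L\ge1$. If $|\lambda|\le2L^2$, then $\psi'=2\omega+\lambda/2s^2$ is monotone and $|\psi'|\ge1$. Otherwise $|\psi''|=|\lambda|/s^3\ge1/(4L)$. In both cases $|\int_Ie^{i\psi}ds|\lesssim L^{1/2}$. Integration by parts gives $|\int_Ie^{i\psi}ds/s|\lesssim L^{-1/2}$. Now sum over $L=2^jt$, $j\ge0$.
\end{proof}

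Set $b_t(0,\lambda)=0$ and $\cB^t=\pi T_{b_t}$. By \eqref{C1}, $\cB^t$ has norm $O(t^{-1/2})$ on $S$ and on $X$. By \eqref{symb} and Fubini's theorem, $\cB^t-\cB^{t'}=\int_t^{t'}(\cN^s-\frac\pi s\cR^s)\,ds$. Hence $\cB^t$ is strongly $C^1$ in $t$, and
\begin{equation}\label{dB}
\partial_t\cB^t=\tfrac\pi t\cR^t-\cN^t.
\end{equation}

\subsection{The resonant level set}
The following inequality is proved in Section~\ref{SA}.

\begin{lemma}\label{tri}
If $d\le4$, then $\|R[a^1,a^2,a^3]\|_{\ell^2}\lesssim\|a^i\|_{\ell^2}\prod_{j\ne i}\|a^j\|_{h^1}$ for $i=1,2,3$.
\end{lemma}

\begin{lemma}\label{res}
Uniformly for $1\le t\le\infty$, we have
\begin{align}
\|\cR^t[F^1,F^2,F^3]\|&\lesssim\|F^i\|\prod_{j\ne i}\|F^j\|_{Z_t},\qquad i=1,2,3,\label{R1}\\
\|\cR^t[F^1,F^2,F^3]\|_E&\lesssim\sum_i\|F^i\|_E\prod_{j\ne i}\|F^j\|_{Z_t},\qquad E=S\text{ or }Y,\label{R2}\\
\|\cR^t[F]\|_X&\lesssim\|F\|_{Z_t}^2\|F\|_X+\|F\|_{Z_t}\|F\|_Y^2.\label{R3}
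\end{align}
\end{lemma}

\begin{proof}
Formula \eqref{conj}, Plancherel's theorem and Lemma~\ref{tri} give \eqref{R1}. Lemma~\ref{transfer} then gives \eqref{R2}. By \eqref{xs},
\[
x\cR^t[F]=\cR^t[xF,F,F]-\cR^t[F,xF,F]+\cR^t[F,F,xF].
\]
Applying Lemma~\ref{transfer} with $D=p$ to each term, we find
\[
\|\jb p^Nx\cR^t[F]\|\lesssim\|F\|_{Z_t}^2\|\jb p^NxF\|+\|F\|_{Z_t}\|xF\|_{Z_t}\|\jb p^NF\|.
\]
Together with \eqref{E3} and \eqref{R2}, this is \eqref{R3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{struct}]
Put $H=F-i\cB^t[F]$. By \eqref{prof} and \eqref{dB},
\begin{equation}\label{NF}
i\partial_tH=\tfrac\pi t\cR^t[H]+\cE^t(F),
\end{equation}
where, with $\dot F=-i\cN^t[F]$,
\[
\cE^t(F)=\tfrac\pi t\big(\cR^t[F]-\cR^t[F-i\cB^t[F]]\big)+\cB^t[\dot F,F,F]+\cB^t[F,\dot F,F]+\cB^t[F,F,\dot F].
\]
After expansion, $\cE^t(F)$ is a sum of multilinear terms of degree $5$, $7$ or $9$ in $F$. Each has a factor $1/t$ and contains $\cB^t$, so by \eqref{C1} it has norm $O(t^{-3/2})$ on $S$ and on $X$. Since $9\delta<1/4$, we get \eqref{S1} and \eqref{S2}. Finally, \eqref{S3} follows from \eqref{S2}, \eqref{C2} and $3\delta<\gamma$.
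\end{proof}

\section{The resonant system}\label{SR}

In the time $t=e^{\tau/\pi}$, the system \eqref{RS} reads $i\partial_tA=\frac\pi t\cR[A]$. We need two facts about its approximate solutions. For a curve $A(t)$, write $r_A=i\partial_tA-\frac\pi t\cR[A]$.

\begin{lemma}\label{cons}
If $A\in C^1([1,T];X)$, then $\|A(t)\|_Z\le\|A(1)\|_Z+\int_1^t\|r_A\|_Z\,ds$.
\end{lemma}

\begin{proof}
Fix $\xi$ and let $a=\widehat A(t,\xi)$, a $C^1$ curve in $h^N$. We have $\langle R[a],a\rangle_{h^1}=\sum\jb p^2w$, where $w=\overline{a_p}\,a_{p+k}\,\overline{a_{p+k+l}}\,a_{p+l}$ and the sum is over all $p,k,l$ with $k\cdot l=0$. The relabeling $(p,k,l)\mapsto(p+k,l,-k)$ conjugates $w$. Averaging over its four powers and using \eqref{rect}, we get
\[
\operatorname{Im}\langle R[a],a\rangle_{h^1}=\tfrac14\sum2(k\cdot l)\operatorname{Im}w=0.
\]
Hence $\frac d{dt}\|a\|_{h^1}^2\le2\|r_A\|_Z\|a\|_{h^1}$. Integrate and take the supremum in $\xi$.
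\end{proof}

\begin{lemma}\label{shadow}
Let $A\in C^1([1,\infty);S)$ satisfy
\[
\|A(t)\|_Z+t^{-\delta}\|A(t)\|_S+t^{1+\gamma}\|r_A(t)\|_S\le\rho.
\]
If $\rho$ is small enough, there is $B\in C^1([1,\infty);S)$ with $r_B=0$ and $\|B(t)-A(t)\|_S\lesssim\rho t^{-\gamma/2}$.
\end{lemma}

\begin{proof}
We seek $B=A+V$, where $V$ is a fixed point of
\[
\Phi(V)(t)=i\int_t^\infty\Big(\frac\pi s\big(\cR[A+V]-\cR[A]\big)-r_A\Big)ds
\]
among continuous $S$-valued curves with the norm
\[
\|V\|_*=\sup_{t\ge1}\big(t^\gamma\|V(t)\|+t^{\gamma/2}\|V(t)\|_S\big).
\]
We have $\|\Phi(0)\|_*\le C_0\rho$, and we work in the ball $\|V\|_*\le2C_0\rho$. By \eqref{E2}, $\|V(t)\|_Z\lesssim t^{-\gamma/2-\delta}\|V\|_*$. So on this ball $\|A+V\|_Z\lesssim\rho$ and $\|A+V\|_S\lesssim\rho t^\delta$. For $V,V'$ in the ball, \eqref{R1} and \eqref{R2} give
\begin{align*}
\|\cR[A+V]-\cR[A+V']\|&\lesssim\rho^2\|V-V'\|\le\rho^2t^{-\gamma}\|V-V'\|_*,\\
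\|\cR[A+V]-\cR[A+V']\|_S&\lesssim\rho^2\|V-V'\|_S+\rho^2t^\delta\|V-V'\|_Z\lesssim\rho^2t^{-\gamma/2}\|V-V'\|_*.
\end{align*}
Thus $\Phi$ has Lipschitz constant $O(\rho^2)$, and it is a contraction of the ball.
\end{proof}

\section{Small data scattering}\label{SM}

We now prove Theorem~\ref{main}.

\subsection{Global bounds}
For $0\le t\le1$ we use the norm
\[
\|U\|_\Sigma=\|U\|_{H^N}+\|\partial_xU\|_{H^N}+\|xU\|_{H^N}+\|x^2U\|_{L^2},
\]
for which $S^+\subset\Sigma\subset X$. Since $H^N$ is an algebra contained in $L^\infty$, the space $\Sigma$ is an algebra. Since $xe^{it\Delta}=e^{it\Delta}(x-2it\partial_x)$, the group $e^{it\Delta}$ is strongly continuous on $\Sigma$. Picard iteration therefore gives a solution on $[0,1]$ with $\|U(t)\|_\Sigma\lesssim\ep$, and in particular $\|F(1)\|_X\lesssim\ep$. Solutions are unique in $C_tH^N$ by the algebra property.

\begin{proposition}\label{global}
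The solution of \eqref{prof} exists in $X$ for all $t\ge1$. Together with the function $H$ of Proposition~\ref{struct}, it satisfies
\[
\|F(t)\|_X+\|H(t)\|_X\lesssim\ep t^\delta,\qquad\|H(t)\|_Z\lesssim\ep.
\]
\end{proposition}

\begin{proof}
Assume that $\|F(t)\|_X\le\sqrt\ep\,t^\delta$ on $[1,T]$, and apply Proposition~\ref{struct} with $\rho=\sqrt\ep$. By \eqref{S1}, $\|H(1)\|_X\lesssim\ep$ and $\|H(t)\|_X\lesssim\sqrt\ep\,t^\delta$. Lemma~\ref{cons}, \eqref{S3} and \eqref{E2} give $\|H\|_Z\lesssim\ep$. Hence $\|H\|_{Z_t}\lesssim\sqrt\ep$, by \eqref{ZZ}. Now \eqref{S2} and \eqref{R2} yield
\[
\|\partial_tH\|_Y\lesssim\ep t^{-1}\|H\|_Y+\ep t^{-5/4},
\]
so $\|H\|_Y\lesssim\ep t^{\delta/2}$ by Gronwall's lemma, for $\ep$ small. With this bound, \eqref{S2} and \eqref{R3} yield
\[
\|\partial_tH\|_X\lesssim\ep t^{-1}\|H\|_X+\ep t^{-1+\delta},
\]
so $\|H\|_X\lesssim\ep t^\delta$. By \eqref{S1}, $\|F\|_X\lesssim\ep t^\delta$ as well. For small $\ep$ this improves the assumption, and a continuity argument shows that the solution and the bounds extend to all $t\ge1$.
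\end{proof}

\subsection{Asymptotic behavior}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition~\ref{global}, we may use Proposition~\ref{struct} on $[1,\infty)$ with $\rho=C\ep$. From \eqref{ZZ} and \eqref{S1} we get $\|F(t)\|_{Z_t}\lesssim\ep$. By \eqref{decay}, this is the decay estimate for $t\ge1$. For $t\le1$ it follows from the Sobolev embedding.

By \eqref{S3} and Proposition~\ref{global}, Lemma~\ref{shadow} applies to $A=H$. Let $B$ be the solution it provides. Then $G(\tau)=B(e^{\tau/\pi})$ solves \eqref{RS}, its initial value $G_0=B(1)$ lies in $S$, and
\[
\|F(t)-G(\pi\ln t)\|_S\le\|F-H\|_S+\|H-B\|_S\lesssim\ep t^{-\gamma/2}.
\]
This is \eqref{conv}.
\end{proof}

\section{Modified wave operators}\label{SW}

\begin{proof}[Proof of Theorem \ref{wave}]
Let $A(t)=G(\pi\ln t)$, a local solution in $X$. Lemma~\ref{cons} gives $\|A\|_Z\lesssim\ep$. The two Gronwall estimates of Proposition~\ref{global}, with $\cR$ and $Z$ in place of $\cR^t$ and $Z_t$, show that $A$ exists for all $t\ge1$ and $\|A\|_X\lesssim\ep t^\delta$. By \eqref{ZZ} and \eqref{C2},
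\[
\|A\|_{Z_t}\lesssim\ep,\qquad\|i\partial_tA-\tfrac\pi t\cR^t[A]\|_S\lesssim\ep t^{-1-\gamma}.
\]

On the ball $\|F\|_S\le2\sqrt\ep\,t^\delta$, the map $F\mapsto\cB^t[F]$ has Lipschitz constant at most $1/2$. So if $\|H\|_S\le\sqrt\ep\,t^\delta$, the equation $H=F-i\cB^t[F]$ has a unique solution $F=\Psi_t(H)$ in that ball. It is continuous in $t$ and $2$-Lipschitz in $H$. Equation \eqref{NF} becomes
\begin{equation}\label{closed}
i\partial_tH=\tfrac\pi t\cR^t[H]+\cE^t(\Psi_t(H)).
\end{equation}
By the description of $\cE^t$ after \eqref{NF}, the last term vanishes at $H=0$ and has Lipschitz constant $O(\ep^2t^{-5/4})$ in $S$.

We solve \eqref{closed} for $H=A+V$ by the contraction of Lemma~\ref{shadow}. That proof used only \eqref{E2}, \eqref{R1} and \eqref{R2}, which hold equally for $\cR^t$ and $Z_t$. Since $\gamma+\delta<1/4$, the last term of \eqref{closed} adds $O(\ep^3)$ to $\|\Phi(0)\|_*$ and $O(\ep^2)$ to the Lipschitz constant of $\Phi$. We obtain a solution with $\|H-A\|_S\lesssim\ep t^{-\gamma/2}$, and $F=\Psi_t(H)$ obeys the same bound.

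Given $t_0\ge1$, let $\widetilde F$ be the local solution of \eqref{prof} in $S$ with $\widetilde F(t_0)=F(t_0)$. Then $\widetilde F-i\cB^t[\widetilde F]$ solves \eqref{closed} and equals $H$ at $t_0$. By uniqueness, $\widetilde F=F$ near $t_0$. So $U=e^{it\Delta}F$ solves \eqref{NLS} for $t\ge1$. As $\|U(1)\|_{H^N}\lesssim\ep$, it extends to $[0,1]$.
\end{proof}

\section{Additional estimates}\label{SA}

It remains to prove Lemma~\ref{tri}. Since $\Z^d\subset\Z^4$, we may take $d=4$. For a finitely supported sequence $a$, let
\[
u_a(t,y)=\sum_pa_pe^{i(p\cdot y-|p|^2t)},
\]
a function on $\T\times\T^4$, which we equip with its probability measure.

We begin with some elementary facts about lattices. If $V\subset\R^4$ is spanned by integer vectors, let $\det V\ge1$ be the covolume of $V\cap\Z^4$ in $V$. For $k\in\Z^4\setminus\{0\}$, let $|k|_*=|k|/\gcd(k)$. Then $\det k^\perp=|k|_*$, because consecutive lattice hyperplanes parallel to $k^\perp$ are at distance $1/|k|_*$. If $V$ is a plane and $v_1,v_2$ is a basis of $V\cap\Z^4$, then $v_1\wedge v_2\in\Z^6$ determines $V$ and has length $\det V$. So for $D\ge1$ there are $O(D^6)$ planes with $\det V\le D$.

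Finally, let $K$ be a bounded symmetric convex set whose integer points span a space $V$ of dimension $r$. Then
\begin{equation}\label{count}
\#(K\cap\Z^4)\lesssim\operatorname{vol}_r(K\cap V)/\det V.
\end{equation}
Indeed, the parallelepiped spanned by $r$ independent integer points of $K$ lies in $r(K\cap V)$ and contains a fundamental domain of $V\cap\Z^4$. The translates of this domain by the points of $K\cap\Z^4$ are disjoint and lie in $(r+1)(K\cap V)$.

The case $\eta=1$ of the next lemma is Bourgain's estimate \cite{Bo93}. Gains on slabs of this type appear in \cite{HTT}.

\begin{lemma}\label{slab}
Let $L\ge1$ and $1/L\le\eta\le1$, let $e\in\R^4$ be a unit vector, and set
\[
\Omega=\{z\in\R^4:|z|\le L,\ |z\cdot e|\le\eta L\}.
\]
If $p-p'\in\Omega$ for all $p,p'\in\operatorname{supp}a$, then $\|u_a\|_{L^4}^4\lesssim\eta^{1/7}L^2\|a\|_{\ell^2}^4$.
\end{lemma}

\begin{proof}
Normalize $\|a\|_{\ell^2}=1$ and set $\theta=\eta^{1/7}$, so that $\theta L\ge1$. Define
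\[
C(k,l)=\sum_p|a_pa_{p+k}a_{p+l}a_{p+k+l}|,\qquad\phi(k)=\sum_p|a_pa_{p+k}|^2.
\]
Then $\sum_k\phi(k)=1$. Pairing adjacent or opposite vertices in the Cauchy--Schwarz inequality gives
\begin{equation}\label{pair}
C(k,l)\le\phi(k),\qquad C(k,l)\le\tfrac12\big(\phi(k+l)+\phi(k-l)\big).
\end{equation}
By \eqref{rect}, $\|u_a\|_{L^4}^4\le\sum_{k\cdot l=0}C(k,l)$, and only $k,l\in\Omega$ contribute. The terms with $k=0$ or $l=0$ add up to at most $2$. Since $C$ is symmetric, it suffices to sum over nonzero $k\in\Omega$ and over $l$ in
\[
\Lambda_k=\{l\in\Omega\cap k^\perp\cap\Z^4:l\ne0,\ |l|_*\le|k|_*\}.
\]
By the first bound in \eqref{pair}, all the $k$ with $\#\Lambda_k\lesssim\theta L^2$ together contribute $O(\theta L^2)$. We show that this covers every case but one.

Suppose that $|k|_*\le2\theta L$. For $1\le\mu\le2|k|_*$, \eqref{count} shows that $k^\perp$ contains $O(\mu^2+\mu^3/|k|_*)=O(\mu^2)$ integer points of length at most $\mu$. A primitive vector of length comparable to $\mu$ has $O(L/\mu)$ nonzero multiples in $\Omega$. Summing over dyadic $\mu$ gives $\#\Lambda_k\lesssim L|k|_*\lesssim\theta L^2$.

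Suppose that $|k|_*>2\theta L$, and let $V$ be the span of $\Omega\cap k^\perp\cap\Z^4$.
\begin{itemize}
\item If $\dim V\le1$, then $\#\Lambda_k\le2L\le2\theta L^2$.
\item If $\dim V=3$, note that $|k\cdot e|\le\eta L\le|k|/2$. So the projection of $e$ on $k^\perp$ has length at least $\sqrt3/2$, and $\Omega\cap k^\perp$ has volume $O(\eta L^3)$. By \eqref{count}, $\#\Lambda_k\lesssim\eta L^3/|k|_*\le\theta L^2$.
\item If $\dim V=2$ and $\det V\ge1/\theta$, then $\#\Lambda_k\lesssim\theta L^2$ by \eqref{count}.
\end{itemize}

In the remaining case, $l\in V$ and $k\in V^\perp$ for one of the $O(\theta^{-6})$ planes with $\det V<1/\theta$. For a fixed $V$, the maps $(k,l)\mapsto k\pm l$ are injective on $V^\perp\times V$. So by the second bound in \eqref{pair}, each plane contributes at most $1$. Since $\theta^{-6}=\theta/\eta\le\theta L$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tri}]
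We have $\langle R[a,b,c],f\rangle=\int u_a\overline{u_b}u_c\overline{u_f}$. By duality and the Cauchy--Schwarz inequality, it suffices to prove
\begin{equation}\label{bil}
\|u_au_b\|_{L^2}\lesssim\|a\|_{\ell^2}\|b\|_{h^1}.
\end{equation}

First let $b$ be supported in $|q|\le L$, with $L\ge1$. We claim that
\begin{equation}\label{loc}
\|u_au_b\|_{L^2}\lesssim L\|b\|_{\ell^2}\|w_La\|_{\ell^2},\qquad
w_L(p)=\min\Big(1,\frac1L+\frac L{\jb p}\Big)^{1/28}.
\end{equation}
Partition $\Z^4$ into the cells $Q$ on which $\lfloor p_1/L\rfloor,\dots,\lfloor p_4/L\rfloor$ and $\lfloor|p|^2/L^2\rfloor$ are constant. The pair $(p+q,|p|^2+|q|^2)$ determines $p$ up to $O(L)$ and $|p|^2$ up to $O(L^2)$. So the functions $u_{a\mathbf 1_Q}u_b$ have boundedly overlapping spectra, and
\[
\|u_au_b\|_{L^2}^2\lesssim\|u_b\|_{L^4}^2\sum_Q\|u_{a\mathbf 1_Q}\|_{L^4}^2.
\]
Let $p^0$ be a point of maximal length in $Q$. For $p,p'\in Q$ we have $|p-p'|\le2L$ and
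\[
2|(p-p')\cdot p^0|=\big||p|^2-|p'|^2-|p-p^0|^2+|p'-p^0|^2\big|\le5L^2.
\]
Thus Lemma~\ref{slab} applies to $a\mathbf 1_Q$, with $2L$ in place of $L$, with $e$ parallel to $p^0$, and with $\eta=\min(1,1/L+2L/|p^0|)$. It gives $\|u_{a\mathbf 1_Q}\|_{L^4}^2\lesssim L\|w_La\mathbf 1_Q\|_{\ell^2}^2$. With $\eta=1$ it also gives $\|u_b\|_{L^4}^2\lesssim L\|b\|_{\ell^2}^2$. This proves \eqref{loc}.

Now let $a$ and $b$ be arbitrary. For $L=1,2,4,\dots$, write $a^L$, $a^{\ge L}$ and $a^{>L}$ for the restrictions of $a$ to $L/2<\jb p\le L$, to $\jb p>L/2$ and to $\jb p>L$, and likewise for $b$. Then
\[
u_au_b=\sum_Lu_{a^{\ge L}}u_{b^L}+\sum_Lu_{b^{>L}}u_{a^L}.
\]
Apply \eqref{loc} to each term, and then the Cauchy--Schwarz inequality in $L$:
\[
\|u_au_b\|_{L^2}\lesssim\|b\|_{h^1}\Big(\sum_p|a_p|^2\sum_{L<2\jb p}w_L(p)^2\Big)^{1/2}
+\|a\|_{\ell^2}\Big(\sum_q|b_q|^2\sum_{L<\jb q}L^2\Big)^{1/2}.
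\]
The two inner dyadic sums are $O(1)$ and $O(\jb q^2)$. This proves \eqref{bil}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo93} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I}, Geom. Funct. Anal. 3 (1993), 107--156.

\bibitem{Bo13} J. Bourgain, \emph{Moment inequalities for trigonometric polynomials with spectrum in curved hypersurfaces}, Israel J. Math. 193 (2013), 441--458.

\bibitem{CS} N. Camps and G. Staffilani, \emph{Modified scattering for the cubic Schr\"odinger equation on Diophantine waveguides}, arXiv:2404.16817.

\bibitem{GPT} B. Gr\'ebert, \'E. Paturel and L. Thomann, \emph{Modified scattering for the cubic Schr\"odinger equation on product spaces: the nonresonant case}, arXiv:1502.07699.

\bibitem{HPTV} Z. Hani, B. Pausader, N. Tzvetkov and N. Visciglia, \emph{Modified scattering for the cubic Schr\"odinger equation on product spaces and applications}, Forum Math. Pi 3 (2015), e4; arXiv:1311.2275.

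\bibitem{HN} N. Hayashi and P. Naumkin, \emph{Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations}, Amer. J. Math. 120 (1998), 369--389.

\bibitem{HK} S. Herr and B. Kwak, \emph{Strichartz estimates and global well-posedness of the cubic NLS on $\T^2$}, arXiv:2309.14275.

\bibitem{HTT} S. Herr, D. Tataru and N. Tzvetkov, \emph{Strichartz estimates for partially periodic solutions to Schr\"odinger equations in $4d$ and applications}, J. Reine Angew. Math. 690 (2014), 65--78.

\bibitem{IT} M. Ifrim and D. Tataru, \emph{Global bounds for the cubic nonlinear Schr\"odinger equation (NLS) in one space dimension}, Nonlinearity 28 (2015), 2661--2675.

\bibitem{KP} J. Kato and F. Pusateri, \emph{A new proof of long-range scattering for critical nonlinear Schr\"odinger equations}, Differential Integral Equations 24 (2011), 923--940.

\bibitem{Liu} G. Liu, \emph{Modified scattering for the cubic Schr\"odinger equation small data solution on product space}, arXiv:1803.01921.

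\bibitem{Me} Y. Meyer, \emph{Remarques sur un th\'eor\`eme de J.-M. Bony}, Rend. Circ. Mat. Palermo (2), suppl. 1 (1981), 1--20.

\bibitem{Oz} T. Ozawa, \emph{Long range scattering for nonlinear Schr\"odinger equations in one space dimension}, Comm. Math. Phys. 139 (1991), 479--493.

\bibitem{Sh} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. 38 (1985), 685--696.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
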